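\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{When Is Benign Overfitting Fragile?\\
Risk Tails for General Covariance and Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interpolating linear predictor can be accurate on a typical sample and still fail far more often than a regularized one. This is known for isotropic features in proportional dimension, where overfitting is not benign.

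We determine the upper tail of the variance of ridge and ridgeless regression for every covariance spectrum, dimension and penalty for which the typical variance is bounded. One explicit variational formula gives the logarithm of the tail probability, up to a factor \(1\pm\eps\) and a constant rescaling of the level. The formula decides whether the implicit regularization behind benign overfitting also protects against rare errors. For a fixed infinite-dimensional covariance it does not: every fixed excess in the risk has probability \(\exp\{-(\frac12+o(1))n\log n\}\), whatever the spectrum. For other benign models, exact interpolation has a variance tail lighter than \(\exp\{-n^2\}\). The formula also gives the crossover from speed \(n\log n\) to speed \(n^2\) as a ridge penalty is turned on.
\end{abstract}

\section{Introduction}

Minimum-norm interpolation of noisy data can predict well, and the spectrum of the feature covariance determines when it does \citep{BLLT,TB,HMRT}. These results describe a typical sample. \citet{ZL} asked how often the sample is bad. For isotropic features with \(p/n\to\gamma\ne1\), they showed that the ridgeless risk exceeds its limit by a fixed amount with probability \(\exp\{-(|1-\gamma|/2+o(1))n\log n\}\). A ridge penalty of order \(n\) lowers this probability to \(\exp\{-cn^2\}\).

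In that model, overfitting is not benign. Benign overfitting relies on an anisotropic spectrum, whose many weak features act as an implicit ridge penalty \citep{BLLT,KLS,TB}. The isotropic result does not say whether such an interpolator has the tail of ridgeless regression or the tail of ridge regression. We therefore ask:

\textit{Does the implicit regularization that makes overfitting benign also prevent rare large errors? What is the tail of the risk for a given spectrum and a given penalty?}

For general spectra, \citet{BLLT} and \citet{TB} find the variance up to constants, outside events of probability no smaller than \(e^{-Cn}\). \citet{CM} and \citet{HX} give sharp descriptions of the typical behavior. Kac--Rice and replica methods address the proportional regime at speed \(n\) \citep{AMS,BCCV}. For ordinary least squares, where the covariance can be whitened away, \citet{Mou} and \citet{EME} study the smallest eigenvalue and the quantiles of the risk. To our knowledge, the rate of the faster-than-exponential events considered here was known only for isotropic designs.

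Let \(\sigma_1\ge\sigma_2\ge\cdots\) be the covariance eigenvalues, \(\lambda\ge0\) the unnormalized penalty, and \(V\) the variance term of the risk given the design. Put \(r=\lambda+\sum_{i>n}\sigma_i\) and \(\tau=r/n\), and define
\begin{equation}\label{eq:hf}
h(u)=\frac12\sum_{i\le n}\log_+\frac{u}{\sigma_i\vee\tau},\qquad
f(s)=\frac12\sup_{a\ge0}\Big\{\sum_{i>n}\log(1+a\sigma_i)-a(s-\lambda)\Big\}.
\end{equation}
Our main result, Theorem~\ref{thm:main}, is that the tail of \(V\) has rate
\[
\Lambda(x)=\inf\Big\{\sum_{j\le n}\big[h(u_j)+f(s_j)\big]:\ 0\le u_j\le\sigma_j,\ 0<s_j\le r,\ \sum_{j\le n}\frac{u_j}{s_j}\ge x\Big\},
\]
in the sense that
\[
(1-\eps)\Lambda(x/C)\le-\log\PP(V\ge x)\le(1+\eps)\Lambda(Cx).
\]
The constant is uniform in the spectrum, the dimension and the penalty, as long as the typical variance stays bounded. The bounds cover every \(x\ge1\), and every fixed \(x>0\) when overfitting is benign.

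The two costs correspond to two accidents. The sample may leave a direction almost unobserved, with posterior variance \(u\). This costs \(h(u)\). The observations may be almost dependent, with a Gram eigenvalue \(s\). This costs \(f(s)\). Together they add about \(u/s\) to the variance. The formula has three main consequences.

First, it gives a criterion for fragility (Theorem~\ref{thm:criterion}). The speed is \(n\log n\) if \(f(s\sigma_1)=O(n\log n)\) for every fixed \(s>0\). It is strictly larger if \(f(s\sigma_1)\gg n\log n\) for every fixed \(s>0\).

Second, the classical examples of benign overfitting are fragile, with a universal exponent. For every fixed covariance of infinite rank with bounded typical variance, and every fixed signal, a fixed excess in the full risk has probability \(\exp\{-(\frac12+o(1))n\log n\}\) (Corollary~\ref{cor:fixed}). In contrast, for any \(a>1\) there is a benign spiked model in which the interpolator's variance has speed \(n^a\log n\) (Corollary~\ref{cor:spiked}).

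Third, the formula shows how much regularization is needed. For any well-conditioned covariance in proportional dimension, the exponent \(|1-\gamma|/2\) persists when \(\lambda\to0\). For \(1\le\lambda\ll n\), the speed is \(n\lambda\log(n/\lambda)\) (Corollary~\ref{cor:ridge}).

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes the model and assumptions. Section~\ref{sec:main} proves the tail formula. Section~\ref{sec:median} extends its upper bound to small deviations above the median. Section~\ref{sec:benign} treats benign overfitting, and Section~\ref{sec:ridge} treats the ridge crossover. Section~\ref{sec:aux} proves the auxiliary estimates.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Ridge and ridgeless regression}

Let \(\Sigma=\diag(\sigma_1,\sigma_2,\dots)\) be nonzero, with finite trace. Finite dimension \(p\) is the case \(\sigma_i=0\) for \(i>p\). The design is \(X=Z\Sigma^{1/2}\), where \(Z\) has \(n\) rows, infinitely many columns and i.i.d.\ entries. The response \(y\) is \(X\beta\) plus independent centered noise with identity covariance. The estimator is
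\[
\widehat\beta=X^\top K^{-1}y,\qquad K=\lambda I+Z\Sigma Z^\top .
\]
Our \(\lambda\) is \(n\) times the penalty of \citet{ZL}. As they do, we study the risk conditional on the design,
\[
\mathcal R=\EE\big[\|\Sigma^{1/2}(\widehat\beta-\beta)\|^2\mid X\big]=\mathcal B+V,
\qquad V=\|T\|_F^2,\qquad T=\Sigma Z^\top K^{-1}.
\]
Let \(S_{\rm all}=\Sigma-\Sigma Z^\top K^{-1}Z\Sigma\). Since \(0\preceq X^\top K^{-1}X\preceq I\), the bias satisfies
\begin{equation}\label{eq:bias}
\mathcal B=\|\Sigma^{1/2}(I-X^\top K^{-1}X)\beta\|^2\le\|S_{\rm all}\|\,\|\beta\|^2\le\sigma_1\|\beta\|^2 .
\end{equation}
Thus \(V\) is the only part of the risk that can be arbitrarily large.

We write \(V_k\) for the sum of the \(k\) largest eigenvalues of \(T^\top T\), so that \(V_n=V\). Subscripts such as \(Z_{BH}\) select rows \(B\) and columns \(H\). Unmarked matrix norms are operator norms.

\subsection{Spectral and distributional assumptions}

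\begin{assumption}[Away from the interpolation peak]\label{ass:A}
We have \(r>0\), and for some \(\theta\in(0,1)\) at most \((1-\theta)n\) of the \(\sigma_i\) exceed \(\tau/\theta\).
\end{assumption}

\begin{assumption}[Entries]\label{ass:B}
The common law of the entries of \(Z\)
\begin{enumerate}
\item[B.1.] is subgaussian, with mean zero and variance one;
\item[B.2.] has a bounded density;
\item[B.3.] has a density at least \(ce^{-Ct^2}\) at every \(t\), for some \(c,C>0\);
\item[B.4.] satisfies a logarithmic Sobolev inequality.
\end{enumerate}
\end{assumption}

Gaussian entries satisfy all four conditions, as do standardized laws whose density is within constant factors of a Gaussian density. Condition B.3 is stronger than the local condition of \citet{ZL}. We use it only to bound probabilities from below. Under Assumption~\ref{ass:A} and B.2, \(K\) is almost surely invertible. Set
\[
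b=\frac1r\sum_{j\le n}(\sigma_j\wedge\tau)\in(0,1].
\]

\begin{remark}[Meaning of Assumption~\ref{ass:A} and of \(b\)]\label{rem:A}
The standard deterministic equivalent of \(V\) is \(v/(1-v)\) \citep{HMRT,CM}. Here \(v=n^{-1}\sum_iq_i^2\), \(q_i=\sigma_i/(\sigma_i+\kappa)\), and \(\kappa>0\) solves \(\lambda/\kappa+\sum_iq_i=n\). By Cauchy--Schwarz, \(\sum_{i\le n}q_i\le n\sqrt v\). Hence \(\tau\ge(1-\sqrt v)\kappa\) and \(b\le2\sqrt v/(1-\sqrt v)\). Also, at most \((1+1/M)^2vn\) eigenvalues exceed \(M\kappa\). Taking \(M=8/\vartheta\) shows that \(v\le1-\vartheta\) implies Assumption~\ref{ass:A} with \(\theta=\vartheta^2/16\). So the assumption holds whenever the predicted variance is bounded, and \(b\to0\) whenever it vanishes. Conversely, \(V\le Cb\) with high probability by \eqref{eq:typical} below.
\end{remark}

Constants \(c,C\) depend only on \(\theta\), the entry law and the accuracy parameter \(\eps\), unless stated otherwise. We always assume that \(n\) exceeds such a constant.

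\subsection{The rate function}

Define \(\Lambda_k\) as \(\Lambda\), with both sums restricted to \(j\le k\). Then \(\Lambda=\Lambda_n\le\Lambda_k\). We call \((u_j,s_j)_j\) a \emph{profile}, \(u_j/s_j\) the \emph{ratio} of index \(j\), and \(h(u_j)+f(s_j)\) its \emph{cost}. An empty infimum is \(+\infty\).

The function \(h\) vanishes on \([0,\tau]\), and \(f\) vanishes on \([r,\infty)\). If \(s\le\lambda\) and \(s<r\), then \(f(s)=\infty\). For \(\lambda<s<r\), let \(a(s)\) solve
\[
\lambda+\sum_{i>n}\frac{\sigma_i}{1+a(s)\sigma_i}=s,
\]
and set \(d(s)=s\,a(s)\). Put \(a(r)=d(r)=0\).

\begin{lemma}[Growth of the costs]\label{lem:costs}
The function \(d\) is nonincreasing, \(d(s)\ge(r-s)/\sigma_{n+1}\), and \(f(s)=\frac12\int_s^rd(t)\,dt/t\) for \(\lambda<s<r\). Under Assumption~\ref{ass:A},
\begin{equation}\label{eq:growth}
\frac{\theta n}2\log_+\frac{\theta u}\tau\le h(u)\le\frac n2\log_+\frac u\tau,
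\qquad f(s)\ge\frac{\theta n}4\log_+\frac r{2s}.
\end{equation}
Consequently
\begin{equation}\label{eq:floor}
h(u)+f(s)\ge\frac{\theta n}4\log\frac{\theta nu}{2s},
\end{equation}
and, whenever \(6/(\theta n)\le u/s\le y\),
\begin{equation}\label{eq:unit}
h(u)+f(s)\ge\frac us\cdot\frac{\theta n}{4y}\log\frac{\theta ny}2 .
\end{equation}
\end{lemma}

\subsection{Probabilistic inputs}

Let \(\xi\) be a vector of independent entries satisfying B.1 and B.2. We use four known facts. The first two are dimension-free and extend to infinite vectors by truncation.
\begin{enumerate}
\item[(P1)] An orthogonal projection of \(\xi\) of rank \(N\) has density at most \(C^N\) \citep[Theorem~1.1]{RV15}.
\item[(P2)] If \(Q\succeq0\) and \(\|Q\|\le c\), then \(\EE e^{\xi^\top Q\xi}\le e^{2\Tr Q}\) and \(\EE e^{-\xi^\top Q\xi}\le e^{-\Tr Q/2}\). This follows from the exponential moment form of the Hanson--Wright inequality \citep{RV13}.
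\item[(P3)] A matrix of such entries with at most \(n\) rows and columns has norm at most \(C\sqrt n\) with probability \(1-o(1)\). If it has at least \(cn\) more rows than columns, its least singular value \(s_{\min}\) is at least \(c'\sqrt n\) with probability \(1-o(1)\) \citep{RV09}.
\item[(P4)] Suppose a matrix with at most \(n\) rows and columns has independent centered Gaussian columns, each with covariance \(\preceq\varsigma^2I/n\). Then its norm is at most \(10\varsigma\) with probability at least \(4/5\). This follows from the inequality of \citet{And} and the bound \(\EE\|G\|\le2\sqrt n\) for a standard Gaussian matrix.
\end{enumerate}

\section{The right tail for general covariance and penalty}\label{sec:main}

\subsection{The tail formula}

\begin{theorem}[Tail formula]\label{thm:main}
Assume Assumption~\ref{ass:A} and B.1--B.3, and fix \(\eps\in(0,1)\). There is a constant \(C\), depending only on \(\theta\), \(\eps\) and the entry law, such that for all \(n\ge C\) and \(x\ge b\),
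\[
(1-\eps)\Lambda(x/C)\le-\log\PP(V\ge x)\le(1+\eps)\Lambda(Cx).
\]
Moreover, without B.3, for all \(1\le k\le n\) and \(x>0\),
\begin{equation}\label{eq:upperk}
\PP(V_k\ge x)\le\exp\{-(1-\eps)\Lambda_k(x/C)\}.
\end{equation}
\end{theorem}

By \eqref{eq:bias}, the two-sided estimate also holds for the full risk \(\mathcal R\) when \(x\ge b\vee2\sigma_1\|\beta\|^2\). We do not identify \(C\). When \(\Lambda\) depends only logarithmically on the level, \(C\) drops out and the theorem gives the exact leading exponent.

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to take \(\eps<1/4\) and prove the bounds with \(\eps\) replaced by an absolute multiple of \(\eps\). Set
\[
\eta=\eps\theta/8,\qquad m=\lfloor\eta n\rfloor .
\]

\subsubsection{Upper bound: separating the two mechanisms}

Partition the rows into \(q\le C\) blocks of size at most \(m\). For a block \(A\) with complement \(B\), put
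\[
S=\Sigma-\Sigma Z_B^\top(\lambda I+Z_B\Sigma Z_B^\top)^{-1}Z_B\Sigma,
\qquad R=\lambda I+Z_ASZ_A^\top .
\]
Thus \(S\) is the Gaussian posterior covariance after seeing the rows \(B\), and \(R^{-1}\) is the diagonal block of \(K^{-1}\) indexed by \(A\). Let \(U_1\ge U_2\ge\cdots\) be the eigenvalues of \(S\), and \(D_1\le D_2\le\cdots\) those of \(R\). Since \(\Sigma-S\succeq0\) has rank at most \(n\),
\begin{equation}\label{eq:interlace}
\sigma_{n+j}\le U_j\le\sigma_j .
\end{equation}

By block inversion, the columns of \(T\) indexed by \(A\) are \(T_A=S^{1/2}\cdot S^{1/2}Z_A^\top R^{-1}\). The Gram matrix of the second factor is \(R^{-1}(R-\lambda I)R^{-1}\preceq R^{-1}\). Also \(TT^\top=\sum_AT_AT_A^\top\). Ky Fan's inequality for sums and Horn's inequality for singular values of products \citep{Bha} give
\begin{equation}\label{eq:block}
V_k\le\sum_A\ \sum_{j\le k\wedge|A|}\frac{U_j}{D_j},
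\end{equation}
where \(U_j\) and \(D_j\) depend on the block.

We need joint tail bounds for eigenvalues that lie at different scales. In place of a net, we perturb each eigenvector by a Gaussian vector adapted to its scale. Smoothing of a single vector was used for the least eigenvalue by \citet{Oli} and \citet{Mou}. Estimates for several small eigenvalues at one scale appear in \citet{Ngu} and \citet{ZL}. The next three lemmas are proved in Section~\ref{sec:aux}.

\begin{lemma}[Test frames]\label{lem:frames}
Let \(1\le\ell\le N\le n\), and let \(W=[w_1,\dots,w_\ell]\) be an \(N\times\ell\) matrix of independent centered Gaussians of variance \(1/n\). Let \(Q_1,\dots,Q_\ell\succeq0\). If some orthonormal \(v_1,\dots,v_\ell\) satisfy \(v_j^\top Q_jv_j\le1\), then
\[
\PP_W\big(s_{\min}(W)\ge\tfrac12,\ w_j^\top Q_jw_j\le4\text{ for all }j\big)\ge e^{-C\ell n}\prod_j\det(I+Q_j)^{-1/2}.
\]
\end{lemma}

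\begin{lemma}[Laplace bound]\label{lem:laplace}
There is \(c\in(0,1]\) such that \(\EE e^{-\xi^\top Q\xi/2}\le\det(I+cQ)^{-(1-\eps)/2}\) for all \(Q\succeq0\) of finite trace.
\end{lemma}

\begin{lemma}[Removing a trace weight]\label{lem:weight}
Suppose \(1\le L\le C_0+\xi^\top Q\xi\), where \(Q\succeq0\), \(\Tr Q\le C_0\) and \(\|Q\|\le C_0/N\). Then every event \(\mathcal E\) satisfies \(\PP(\mathcal E)\le C^N(\EE[\mathbf 1_{\mathcal E}L^{-N}])^{1-\eps}\), with \(C\) depending also on \(C_0\).
\end{lemma}

\begin{proposition}[Unobserved directions]\label{prop:U}
If \(1\le\ell\le m\) and \(u_1,\dots,u_\ell>2\tau/\theta\), then
\[
\PP(U_j\ge u_j\text{ for all }j\le\ell)\le\exp\Big\{C\ell n-(1-3\eps)\sum_jh(u_j)\Big\}.
\]
\end{proposition}

\begin{proof}
Call the event \(\mathcal E\). Let \(H=\{i:\sigma_i>\tau/\theta\}\), with complement \(\bar H\), and let \(n'=|B|\). Define
\[
F=(\lambda+r)I+Z_{B\bar H}\Sigma_{\bar H}Z_{B\bar H}^\top,
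\qquad P=\Sigma_H^{-1}+Z_{BH}^\top F^{-1}Z_{BH}.
\]
Increasing \(\lambda\) by \(r\) increases \(S\), so the Woodbury identity gives \(S_{HH}\preceq P^{-1}\). Also \(S\preceq2(S_{HH}\oplus S_{\bar H\bar H})\) and \(\|S_{\bar H\bar H}\|\le\tau/\theta\). Hence \(\mathcal E\) is empty unless \(\ell\le|H|\). On \(\mathcal E\) there are orthonormal \(v_j\in\mathbb R^H\) with \(v_j^\top Pv_j\le2/u_j\).

Put \(L_1=2+\|Z_{BH}\|_F^2/n^2\) and \(L_2=\Tr F/(n'r)\). Since \(F\succeq n\tau I\),
\[
I+\tfrac12u_jP\preceq\frac{u_j}\tau\Big(2I+\frac1nZ_{BH}^\top Z_{BH}\Big).
\]
The arithmetic--geometric mean inequality then gives \(\det(I+\frac12u_jP)\le(u_j/\tau)^{|H|}L_1^n\). Let \(\mathcal W\) be the event that \(s_{\min}(W)\ge\frac12\) and \(w_j^\top Pw_j\le8/u_j\) for all \(j\). By Lemma~\ref{lem:frames}, on \(\mathcal E\),
\begin{equation}\label{eq:Ulow}
\PP_W(\mathcal W)\ge e^{-C\ell n}L_1^{-\ell n/2}\prod_j(\tau/u_j)^{|H|/2}.
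\end{equation}

We now bound the probability of \(\mathcal W\) from above, over both \(W\) and \(Z_{BH}\), with \(F\) fixed. For fixed \(W\) with \(s_{\min}(W)\ge\frac12\), the matrix \(Z_{BH}W\) has density at most \(C^{\ell n}\) by (P1). So the probability that \(\|F^{-1/2}Z_{BH}w_j\|^2\le8/u_j\) for all \(j\) is at most
\[
C^{\ell n}e^{4\ell n}\prod_j\int_{\mathbb R^{n'}}e^{-nu_jz^\top F^{-1}z/2}\,dz
\le e^{C\ell n}\prod_j(L_2\tau/u_j)^{n'/2}.
\]
Chernoff's bound gives \(\PP_W(w_j^\top\Sigma_H^{-1}w_j\le8/u_j)\le e^{4n}\det(I+u_j\Sigma_H^{-1})^{-1/2}\). Comparing with \eqref{eq:Ulow} by Fubini's theorem, we obtain
\[
\EE\big[\mathbf 1_{\mathcal E}(L_1+L_2)^{-\ell n}\big]
\le e^{C\ell n}\prod_j(\tau/u_j)^{(n'-|H|)/2}\det(I+u_j\Sigma_H^{-1})^{-1/2}.
\]
By \eqref{eq:hf} and \eqref{eq:growth}, the \(j\)th factor is at most
\[
e^{-h(u_j)}(u_j/\tau)^{m/2}\le e^{Cn-(1-\eps)h(u_j)}.
\]
Finally, \(\sigma_i\le r/(\theta n)\) on \(\bar H\), and \(\sum_{i\in\bar H}\sigma_i\le r+r/\theta\). So Lemma~\ref{lem:weight} applies to \(L_1+L_2\) with \(N=\ell n\), and gives the claim.
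\end{proof}

\begin{proposition}[Nearly dependent observations]\label{prop:D}
Let \(S\succeq0\) be any deterministic operator of finite trace whose \(j\)th eigenvalue is at least \(\sigma_{n+j}\) for every \(j\). Let \(D_1\le D_2\le\cdots\) be the eigenvalues of \(\lambda I+Z_ASZ_A^\top\), where \(|A|\le m\). There is a constant \(C_*\ge1\) such that, for \(1\le\ell\le|A|\) and \(s_1,\dots,s_\ell\in(0,r]\),
\[
\PP(D_j\le s_j\text{ for all }j\le\ell)\le\exp\Big\{C\ell n-(1-3\eps)\sum_jf(C_*s_j)\Big\}.
\]
\end{proposition}

\begin{proof}
Call the event \(\mathcal E\). Lowering the eigenvalues of \(S\) enlarges \(\mathcal E\), so we may assume that they equal \(\sigma_{n+j}\). Write \(R=\lambda I+Z_ASZ_A^\top\), \(m'=|A|\) and \(L=1+\Tr R/(m'r)\). Then \(\det(I+R/s_j)\le(Lr/s_j)^{m'}\). By Lemma~\ref{lem:frames}, on \(\mathcal E\),
\[
\PP_W\big(s_{\min}(W)\ge\tfrac12,\ w_j^\top Rw_j\le4s_j\text{ for all }j\big)
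\ge e^{-C\ell n}L^{-\ell m'}\prod_j(s_j/r)^{m'/2}.
\]

Now fix \(W\) with \(s_{\min}(W)\ge\frac12\), and fix \(a_j\ge0\). The sum \(\sum_ja_j\|S^{1/2}Z_A^\top w_j\|^2\) is a quadratic form in the entries of \(Z_A\), with matrix \(Q=(W\diag(a)W^\top)\otimes S\). We have \(\det(I+cQ)\ge\prod_j\prod_{i>n}(1+ca_j\sigma_i/4)\) and \(\|w_j\|^2\ge\frac14\). By Lemma~\ref{lem:laplace},
\[
\PP(w_j^\top Rw_j\le4s_j\text{ for all }j)
\le\prod_j\Big[e^{a_j(4s_j-\lambda/4)/2}\prod_{i>n}\Big(1+\frac{ca_j\sigma_i}4\Big)^{-(1-\eps)/2}\Big].
\]
With \(a_j'=ca_j/4\) and \(C_*=16/(c(1-\eps))\), we have \(a_j(4s_j-\lambda/4)\le(1-\eps)a_j'(C_*s_j-\lambda)\). Optimizing over \(a_j'\) bounds the right side by \(\exp\{-(1-\eps)\sum_jf(C_*s_j)\}\).

By \eqref{eq:growth}, \(\frac{m'}2\log(r/s_j)\le\eps f(C_*s_j)+Cn\). Fubini's theorem therefore gives
\[
\EE[\mathbf 1_{\mathcal E}L^{-\ell m'}]\le\exp\Big\{C\ell n-(1-2\eps)\sum_jf(C_*s_j)\Big\}.
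\]
Since \(\Tr S\le r\) and \(\|S\|\le r/(\theta n)\), Lemma~\ref{lem:weight} applies with \(N=\ell m'\).
\end{proof}

\paragraph{Summing over profiles.}
Fix a block and a large constant \(M\), and put
\[
\Xi=\sum_{j\le|A|}\big[h(U_j/M)+f(MD_j)\big].
\]
Then \(\Xi=0\) outside the event \(\mathcal N=\{U_1>M\tau\}\cup\{D_1<r/M\}\). We claim that
\begin{equation}\label{eq:Xi}
\PP(\mathcal N,\ \Xi\ge t)\le e^{-cn-(1-4\eps)t}\qquad(t\ge0).
\end{equation}

For \(j\le|A|\), round each \(U_j>M\tau\) down to \(u_j=2^{a_j}M\tau\). Round each \(D_j<r/M\) up to \(s_j=2^{-a_j'}r/M\). Here \(a_j,a_j'\) are nonnegative integers. The two lists of integers partition \(\mathcal N\) into cells, and in each cell at least one list is nonempty. If \(M\ge2C_*\), then on a cell
\[
\Xi\le\Gamma:=\sum_jh(u_j)+\sum_jf(C_*s_j).
\]
Let \(\ell\) be the total length of the two lists. By \eqref{eq:interlace}, Proposition~\ref{prop:D} applies conditionally on \(Z_B\). Together with Proposition~\ref{prop:U}, it bounds the probability of the cell by \(e^{C\ell n-(1-3\eps)\Gamma}\). For \(M\) large, \eqref{eq:growth} gives
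\[
\eps\Gamma\ge C\ell n+cn\Big[\sum_j(1+a_j)+\sum_j(1+a_j')\Big].
\]
Only cells with \(\Gamma\ge t\) contribute to \eqref{eq:Xi}. Summing the geometric series over the entries and lengths of the lists proves the claim.

Now suppose \(V_k\ge x\). By \eqref{eq:block}, some block has \(\sum_{j\le k\wedge|A|}U_j/D_j\ge x/q\). Consider the profile \((U_j/M,\ MD_j\wedge r)\), padded with pairs \((0,r)\). By \eqref{eq:interlace} it is feasible for \(\Lambda_k(x/(qM^2))\), and its cost is at most \(\Xi\). A union bound over blocks in \eqref{eq:Xi} proves \eqref{eq:upperk}.

We record one more consequence. We have \(S_{\rm all}\preceq S\) and \(\|K^{-1}\|\le\sum_A\|R^{-1}\|\). Thus \eqref{eq:interlace}, \eqref{eq:block} and the case \(t=0\) of \eqref{eq:Xi} show that, with probability at least \(1-e^{-cn}\),
\begin{equation}\label{eq:typical}
\|S_{\rm all}\|\le C\tau,\qquad\|K^{-1}\|\le C/r,\qquad\|T\|^2\le C/n,\qquad V\le Cb .
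\end{equation}

\subsubsection{Lower bound: realizing a profile}

We use three large constants \(L\), \(M\ge2L\) and \(C_1\ge2M^2\), chosen in that order at the end. No other constant in this subsection depends on them.

Let \(x\ge b\), and take any profile of finite cost that is feasible for \(\Lambda(C_1x)\). Raising \(u_j\) to \(\sigma_j\wedge\tau\) is free, so assume \(u_j\ge\sigma_j\wedge\tau\). The indices with both \(u_j<M\tau\) and \(s_j>r/M\) have total ratio at most \(M^2b\le C_1x/2\). Among the other indices of positive ratio, keep the \(m\) with the largest ratios, or all of them if there are fewer. We obtain a set \(J\) of size \(\ell\le m\) such that
\begin{equation}\label{eq:J}
\sum_{j\in J}\frac{u_j}{s_j}\ge\frac{\eta C_1x}4,
\qquad h(u_j)+f(s_j)\ge\frac{\theta n}4\log\frac{\theta M}2\quad(j\in J).
\end{equation}

For \(j\in J\) put
\[
\bar s_j=Ls_j\wedge r,\qquad N_j=n+d(\bar s_j),\qquad\rho_j=\bar s_j/N_j .
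\]
Then \(\lambda\le\bar s_j\), and
\begin{equation}\label{eq:rho}
\sum_{i>n}(\sigma_i\wedge\rho_j)\le2\bar s_j,\qquad
\frac12\sum_{i>n}\log_+\frac{\sigma_i}{\rho_j}\le f(\bar s_j)+\frac{N_j}2,\qquad
\frac{\bar s_j}{u_j}\le N_j .
\end{equation}
The first bound holds because \(a(\bar s_j)\le1/\rho_j\). The second is \eqref{eq:hf} with \(a=1/\rho_j\). The third is clear if \(u_j\ge\tau\). Otherwise \(u_j=\sigma_j\ge\sigma_{n+1}\) and \(\bar s_j\le Lr/M\le r/2\), so Lemma~\ref{lem:costs} gives \(d(\bar s_j)\ge\bar s_j/u_j\).

Let \(A\) be the set of rows with indices in \(J\), and \(B\) the other rows. Let \(\mathcal I\) be the set of columns outside \(J\). Let \(H\) consist of the first \(n-2m\) columns in \(\mathcal I\), and put \(\bar H=\mathcal I\setminus H\). At most \(2m\) indices in \(\bar H\) are at most \(n\). By Assumption~\ref{ass:A}, \(\sigma_i\le\tau/\theta\) for all \(i>n-2m\), and in particular on \(\bar H\). Define
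\begin{gather*}
K_0=\lambda I+Z_{B\mathcal I}\Sigma_{\mathcal I}Z_{B\mathcal I}^\top,\qquad
\Theta_*=K_0^{-1}Z_{B\mathcal I}\Sigma_{\mathcal I}Z_{A\mathcal I}^\top,\\
R_0=\lambda I+Z_{A\mathcal I}\Sigma_{\mathcal I}Z_{A\mathcal I}^\top-\Theta_*^\top K_0\Theta_*,\qquad
P=\Sigma_J^{-1}+Z_{BJ}^\top K_0^{-1}Z_{BJ},\qquad
Y=Z_{AJ}-\Theta_*^\top Z_{BJ}.
\end{gather*}
The Woodbury identity and block inversion give \(T_{JA}=(P+Y^\top R_0^{-1}Y)^{-1}Y^\top R_0^{-1}\). Hence, whenever \(Y\) is invertible,
\begin{equation}\label{eq:schur}
T_{JA}^{-1}=Y+R_0Y^{-\top}P .
\end{equation}
This identity extends to singular \(R_0\) by continuity in \(\lambda\).

Let \(\Delta_s=\diag(\bar s_j)\) and \(\Delta_u=\diag(u_j)\), and rescale:
\[
\widetilde R=\Delta_s^{-1/2}R_0\Delta_s^{-1/2},\qquad
\widetilde P=\Delta_u^{1/2}P\Delta_u^{1/2},\qquad
\widetilde Y=\Delta_s^{-1/2}Y\Delta_u^{1/2}.
\]
We expose \(Z\) in three steps. They make \(\widetilde R\) bounded, \(\widetilde P\) bounded, and \(\widetilde Y\) close to a large multiple of the identity.

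\paragraph{Step 1: the columns outside \(J\).}
With probability \(1-o(1)\),
\begin{equation}\label{eq:good}
s_{\min}(Z_{BH})\ge c\sqrt n,\qquad\|Z_{AH}\|\le C\sqrt n,\qquad K_0\succeq crI .
\end{equation}
The first two bounds are (P3). For the third, split \(B\) into at most \(C\) blocks of size at most \(m\). For each block, consider the posterior covariance of the columns \(\mathcal I\) given the rest of \(B\). It arises from \(\Sigma\) by deleting \(\ell\) coordinates and subtracting an operator of rank at most \(n-\ell\), so its \(j\)th eigenvalue is at least \(\sigma_{n+j}\). Proposition~\ref{prop:D}, applied to one eigenvalue, and \eqref{eq:growth} bound each diagonal block of \(K_0^{-1}\) by \(C/r\) with probability at least \(1-e^{-n}\).

When the first two bounds in \eqref{eq:good} hold, set \(\Theta=Z_{BH}(Z_{BH}^\top Z_{BH})^{-1}Z_{AH}^\top\). Then \(\|\Theta\|\le C\) and \(\Theta^\top Z_{BH}=Z_{AH}\). Let
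\[
\Omega=\Delta_s^{-1/2}(Z_{A\bar H}-\Theta^\top Z_{B\bar H})\Sigma_{\bar H}^{1/2}.
\]
Define a new law \(\mathbb Q\) for the columns \(\mathcal I\). Whenever \(\Theta\) is defined, replace every entry with \(j\in A\), \(i\in\bar H\) and \(\sigma_i>\rho_j\) by
\[
Z_{ji}=(\Theta^\top Z_{B\bar H})_{ji}+\sqrt{\rho_j/\sigma_i}\,g_{ji},
\]
where the \(g_{ji}\) are independent standard Gaussians. All other entries keep their law. In particular, \eqref{eq:good} has the same probability under \(\mathbb Q\).

By \eqref{eq:rho}, row \(j\) has at most \(2N_j+2m\) replaced entries. Each has bounded second moment under \(\mathbb Q\). By B.3 and the chain rule, each contributes at most \(\frac12\log(\sigma_i/\rho_j)+C\) to the relative entropy. The replaced entries with \(i\le n\) number at most \(2m\), and they satisfy \(\sigma_i/\rho_j\le rN_j/(\theta n\bar s_j)\). Using \eqref{eq:rho} for the others gives
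\begin{equation}\label{eq:KL}
\mathrm{KL}(\mathbb Q\,\|\,\PP)\le\sum_{j\in J}\Big[f(\bar s_j)+m\log\frac r{\bar s_j}+CN_j\Big].
\end{equation}

Fix a unit vector \(w\in\mathbb R^A\), and condition on the columns \(H\). Under \(\mathbb Q\), the coordinates of \(w^\top\Omega\) are independent, centered and subgaussian. Since \(\|\Theta\|\le C\), the \(i\)th coordinate has variance proxy at most \(C\omega_i\), where
\[
\omega_i=\sum_jw_j^2\,\frac{\sigma_i\wedge\rho_j}{\bar s_j}\le\frac1n,\qquad\sum_{i\in\bar H}\omega_i\le4 .
\]
Hence \(\EE_{\mathbb Q}\exp(cn\|w^\top\Omega\|^2)\le e^{Cn}\). A union bound over a \(\frac12\)-net of size \(5^\ell\) gives \(\|\Omega\|\le C\) with \(\mathbb Q\)-probability \(1-o(1)\).

Let \(\mathcal G\) be the event that \eqref{eq:good} holds and \(\|\Omega\|\le C\). Then \(\mathbb Q(\mathcal G)\ge1-\eps\), and the data processing inequality gives
\begin{equation}\label{eq:step1}
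-\log\PP(\mathcal G)\le\frac{\mathrm{KL}(\mathbb Q\,\|\,\PP)+\log2}{1-\eps}.
\end{equation}
Completing the square shows that, on \(\mathcal G\),
\[
R_0+(\Theta-\Theta_*)^\top K_0(\Theta-\Theta_*)
=\lambda(I+\Theta^\top\Theta)+\Delta_s^{1/2}\Omega\Omega^\top\Delta_s^{1/2}\preceq C\Delta_s .
\]
Thus \(\|\widetilde R\|\le C\). Since \(\Delta_s\preceq rI\) and \(K_0\succeq crI\), we also have \(\|\Theta_*\|\le C\).

\paragraph{Step 2: the block \(Z_{BJ}\).}
The remaining steps use a consequence of B.3. Suppose \(\mathcal S\subset\mathbb R^N\) lies in the centered ball of radius \(t\), and has probability at least \(\frac12\) under some Gaussian law with covariance \(\Gamma\). Then its volume is at least \(\frac12\det\Gamma^{1/2}\), so
\begin{equation}\label{eq:volume}
\PP(\xi\in\mathcal S)\ge e^{-C(N+t^2)}\det\Gamma^{1/2}.
\end{equation}

Condition on an outcome in \(\mathcal G\), and require
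\[
\|K_0^{-1/2}Z_{BJ}\Delta_u^{1/2}\|\le10,\qquad\|Z_{BJ}\|_F^2\le10\ell n .
\]
Since \(u_j\le\sigma_j\), this gives \(\|\widetilde P\|\le101\). By (P4) and Markov's inequality, these requirements have probability at least \(\frac12\) when the columns are independent centered Gaussians with covariances \(\Gamma_j=(I+nu_jK_0^{-1})^{-1}\).

The \(i\)th largest eigenvalue of \(K_0\) is at least \(cn(\sigma_{i+\ell}\vee\tau)\). For \(i\le n-2m\), this follows from \eqref{eq:good} and \(K_0\succeq Z_{BH}\Sigma_HZ_{BH}^\top\). For larger \(i\), it follows from \eqref{eq:good} and \(\sigma_{i+\ell}\le\tau/\theta\). Hence \(-\frac12\log\det\Gamma_j\le h(u_j)+Cn\). By \eqref{eq:volume}, this step has conditional probability at least
\begin{equation}\label{eq:step2}
\exp\Big\{-\sum_{j\in J}[h(u_j)+Cn]\Big\}.
\end{equation}

\paragraph{Step 3: the block \(Z_{AJ}\).}
Let \(C_2\) bound \(\|\widetilde R\|\,\|\widetilde P\|\), and put \(t_0=C_2+6\). Consider the Gaussian law for \(Z_{AJ}\) under which
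\[
Y_{ij}=t_0\sqrt{\bar s_j/u_j}\,\mathbf 1_{i=j}+\varsigma_{ij}g_{ij},
\qquad\varsigma_{ij}=\frac1{10}\Big(1\wedge\frac{\bar s_i}{nu_j}\Big)^{1/2}.
\]
By (P4), \eqref{eq:rho} and \(\|\Theta_*^\top Z_{BJ}\|_F^2\le C\ell n\), it gives probability at least \(\frac12\) to the event
\[
\|\widetilde Y-t_0I\|\le1,\qquad\|Z_{AJ}\|_F^2\le C\sum_jN_j .
\]
Moreover, \(\log(1/\varsigma_{ij})\le C+\frac12\log_+(u_j/\tau)+\frac12\log(r/\bar s_i)\). By \eqref{eq:volume}, this event has conditional probability at least
\begin{equation}\label{eq:step3}
\exp\Big\{-\sum_{j\in J}\Big[\frac m2\log_+\frac{u_j}\tau+\frac m2\log\frac r{\bar s_j}+CN_j\Big]\Big\}.
\end{equation}

\paragraph{Conclusion.}
When all three steps succeed, \eqref{eq:schur} shows that
\[
\Delta_s^{-1/2}T_{JA}^{-1}\Delta_u^{1/2}=\widetilde Y+\widetilde R\,\widetilde Y^{-\top}\widetilde P
\]
is within distance \(2\) of \(t_0I\) in operator norm. Its inverse therefore has diagonal entries at least \(1/(2t_0)\). By \eqref{eq:J},
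\begin{equation}\label{eq:Vlarge}
V\ge\sum_{j\in J}T_{jj}^2\ge\frac1{4t_0^2}\sum_{j\in J}\frac{u_j}{\bar s_j}\ge\frac{\eta C_1x}{16t_0^2L}.
\end{equation}

By \eqref{eq:growth}, we have \(2m[\log_+(u_j/\tau)+\log(r/\bar s_j)]\le\eps[h(u_j)+f(s_j)]+Cn\). Combining \eqref{eq:KL}, \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, the negative logarithm of the success probability is at most
\[
\frac1{1-\eps}\sum_{j\in J}\Big[h(u_j)+f(\bar s_j)+C_3d(\bar s_j)+C_3n+\eps\big(h(u_j)+f(s_j)\big)\Big].
\]
Choose \(L=e^{2C_3}\). Lemma~\ref{lem:costs} then gives \(f(\bar s_j)+C_3d(\bar s_j)\le f(s_j)\). Next choose \(M\) so large that \eqref{eq:J} gives \(C_3n\le\eps[h(u_j)+f(s_j)]\). Finally choose \(C_1\) so large that \eqref{eq:Vlarge} gives \(V\ge x\).

Thus \(-\log\PP(V\ge x)\) is at most \((1+2\eps)/(1-\eps)\) times the cost of the profile. Taking the infimum over profiles completes the proof of Theorem~\ref{thm:main}. \qed

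\section{Small deviations above the median}\label{sec:median}

When the typical variance does not vanish, the constant in Theorem~\ref{thm:main} hides small deviations. The next result reaches them. Let \(v_n\) be a median of \(V\). By \eqref{eq:typical}, \(v_n\le Cb\le C\).

\begin{theorem}[Deviations above the median]\label{thm:median}
Assume Assumption~\ref{ass:A} and B.1, B.2 and B.4. Fix \(\eps\in(0,1)\) and \(\delta>0\). There are \(c,C\), depending also on \(\delta\), such that for \(n\ge C\) and \(3\le k\le n\),
\[
\PP(V\ge v_n+\delta)\le e^{-ckn}+\exp\{-(1-\eps)\Lambda_k(\delta/C)\}.
\]
\end{theorem}

\begin{proof}
Let
\[
\phi=\max\{\|S_{\rm all}\|/\tau,\ r\|K^{-1}\|,\ \sqrt n\|T\|\}.
\]
By \eqref{eq:typical}, the set \(\mathcal A=\{V\le v_n,\ \phi\le C_0\}\) has probability at least \(\frac14\) for a suitable \(C_0\). Put \(k'=\lfloor k/3\rfloor\), and let \(\zeta>0\) be small.

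Condition B.4 gives dimension-free Gaussian concentration for Euclidean enlargements of \(\mathcal A\) \citep{Led}. This passes to countably many entries by projecting a compact subset of \(\mathcal A\) onto finitely many coordinates. So, outside an event of probability \(e^{-c\zeta^2k'n}\), we can write \(Z=Z'+E_0\) with \(Z'\in\mathcal A\) and \(\|E_0\|_F\le\zeta\sqrt{k'n}\). The singular value decomposition splits \(E_0\) as \(E_1+E\), where \(E_1\) has rank at most \(k'\) and \(\|E\|\le\zeta\sqrt n\).

Along the path \(Z'+tE\), differentiation gives
\begin{gather*}
\frac{dT}{dt}=S_{\rm all}E^\top K^{-1}-TET,\qquad
\frac{dK^{-1}}{dt}=-K^{-1}ET-T^\top E^\top K^{-1},\\
\frac{dS_{\rm all}}{dt}=-S_{\rm all}E^\top T^\top-TES_{\rm all}.
\end{gather*}
After the normalizations in \(\phi\), each derivative has norm at most \(2\zeta\phi^2\). If \(\zeta\le1/(4C_0)\), then \(K\) stays invertible and \(\phi\le2C_0\) for \(0\le t\le1\). Hence
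\[
\|T(Z'+E)-T(Z')\|_F\le\sqrt n\,\|T(Z'+E)-T(Z')\|\le8\zeta C_0^2 .
\]
For small \(\zeta\), this gives \(V(Z'+E)\le v_n+\delta/2\).

Adding \(E_1\) changes \(\Sigma Z^\top\) by rank at most \(k'\), and \(K^{-1}\) by rank at most \(2k'\). It therefore changes \(T\) by rank at most \(k\). By Weyl's inequality, \(V(Z)\le V_k(Z)+V(Z'+E)\). So \(V\ge v_n+\delta\) forces \(V_k\ge\delta/2\), and \eqref{eq:upperk} finishes the proof.
\end{proof}

\section{Fragile and robust benign overfitting}\label{sec:benign}

From now on, \((\Sigma,\lambda)\) may depend on \(n\). Assumption~\ref{ass:A} holds with a fixed \(\theta\), and the entry law is fixed and satisfies B.1--B.4. Fix any \(\delta>0\) and write
\[
I_n=-\log\PP(V\ge v_n+\delta).
\]

\subsection{A criterion for speed \(n\log n\)}

\begin{theorem}[Fragility criterion]\label{thm:criterion}\leavevmode
\begin{enumerate}
\item[(a)] Always, \(I_n\ge(\theta/4-o(1))n\log n\). If \(b\to0\), then \(I_n\ge(\frac12-o(1))n\log n\).
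\item[(b)] If \(f(s\sigma_1)=O(n\log n)\) for every fixed \(s>0\), then \(I_n=O(n\log n)\). If \(r/\sigma_1\to0\), then \(I_n\le(\frac12+o(1))n\log n\).
\item[(c)] If \(f(s\sigma_1)/(n\log n)\to\infty\) for every fixed \(s>0\), then \(I_n/(n\log n)\to\infty\).
\end{enumerate}
\end{theorem}

In particular, every benign sequence whose total regularization \(r\) is \(o(\sigma_1)\) has exponent exactly \(\frac12\).

\begin{proof}
Take \(k=\lceil\log^2n\rceil\) in Theorem~\ref{thm:median}, and note that \(\Lambda_k(x)\ge\Lambda_1(x/k)\). Also apply Theorem~\ref{thm:main} at a constant level above \(1\vee(v_n+\delta)\). For each \(\eps\), we obtain constants \(c\) and \(y\ge1\) such that
\begin{equation}\label{eq:sandwich}
\min\big\{cn\log^2n,\ (1-\eps)\Lambda_1(c/\log^2n)\big\}-\log2\le I_n\le(1+\eps)\Lambda_1(y).
\end{equation}

(a) The first claim follows from \eqref{eq:floor}. We prove the second under the weaker condition
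\begin{equation}\label{eq:regular}
\sigma_{\lceil\eps n\rceil}=O(\tau)\ \text{ for every }\eps>0,
\qquad\lambda+\sum_{i>3n}\sigma_i\ge c_0r\ \text{ for some }c_0>0 .
\end{equation}
If \(b\to0\), then \(\sigma_{\lceil\eps n\rceil}=o(\tau)\), and so \eqref{eq:regular} holds.

The first part of \eqref{eq:regular} gives \(h(u)\ge\frac{(1-\eps)n}2\log_+(u/\tau)-O(n)\). For \(\lambda<s<c_0r/2\), the second part forces \(a(s)\sigma_{3n}>1\). Then
\[
d(s)\ge\sum_{n<i\le3n}\frac{a(s)\sigma_i}{1+a(s)\sigma_i}\ge n .
\]
Hence \(f(s)\ge\frac n2\log(r/s)-O(n)\) for all \(s\le r\). It follows that \(\Lambda_1(x)\ge\frac{(1-\eps)n}2\log(nx)-O(n)\). Use \eqref{eq:sandwich} and let \(\eps\downarrow0\).

(b) Take \(s=r\wedge(\sigma_1/y)\) and \(u=ys\). By \eqref{eq:growth}, \(\Lambda_1(y)\le\frac n2\log(ny)+f(\sigma_1/y)\). If \(r/\sigma_1\to0\), the last term is eventually zero.

(c) Suppose \(I_n=O(n\log n)\) along a subsequence. By Theorem~\ref{thm:median}, some profile with \(k=\lceil\log^2n\rceil\) indices has total ratio at least \(\delta/C\) and cost \(O(n\log n)\). Indices with ratio below \(n^{-1/2}\) contribute \(o(1)\) to the total ratio. By \eqref{eq:floor}, there are only \(O(1)\) other indices. So some ratio is bounded below, and the corresponding \(s_j\) is at most \(C'\sigma_1\). Then \(f(C'\sigma_1)=O(n\log n)\), a contradiction.
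\end{proof}

\subsection{A universal exponent for fixed covariance}

\begin{corollary}[Fixed covariance]\label{cor:fixed}
Let \(\Sigma\) and \(\beta\in\ell^2\) be fixed. Suppose Assumption~\ref{ass:A} holds at \(\lambda=0\) for all large \(n\). If \(\lambda=0\), or more generally \(\lambda\to0\), then for every \(\delta>0\),
\[
\lim_{n\to\infty}\frac1{n\log n}\log\PP(\mathcal R\ge v_n+\delta)=-\frac12 .
\]
\end{corollary}

This covers the benign spectra \(\sigma_i=i^{-1}\log^{-\alpha}(i+1)\) of \citet{BLLT} and the power laws \(\sigma_i=i^{-\alpha}\), for every \(\alpha>1\). The scale of \(\lambda\) is sharp: the deterministic bound \(V\le\Tr\Sigma/(4\lambda)\) rules out \(V\ge\delta\) once \(\lambda\) is a large constant.

\begin{proof}
Put \(r_N=\sum_{i>N}\sigma_i\). Assumption~\ref{ass:A} at sample size \(N\) gives \(r_{\lfloor(1-\theta)N\rfloor}\le3r_N\) for large \(N\). Iterating, \(r_{\lfloor\eps n/2\rfloor}=O(r_n)\) and \(r_n=O(r_{3n})\). This implies \eqref{eq:regular}. Since \(r\to0\), the proof of Theorem~\ref{thm:criterion} gives exponent \(\frac12\) for \(V\), for every \(\delta\).

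It remains to bound \(\PP(\mathcal B\ge\delta/2)\). By \eqref{eq:bias}, this event forces \(U_1\ge c\), where \(c\) depends on \(\delta\) and \(\beta\). For large \(n\) and \(i\le n\), we have \(\sigma_i\vee\tau\le(1+\Tr\Sigma)/i\). So \(h(c/M)\ge\frac12n\log n-O(n)\). By \eqref{eq:Xi} with \(\eps\) arbitrary, the event has probability at most \(\exp\{-(\frac12-o(1))n\log n\}\).
\end{proof}

\begin{remark}[A different mechanism]
In Corollary~\ref{cor:fixed}, the leading cost is attained with \(s=r\), so it comes entirely from \(h\). The sample misses one important direction, and the implicit penalty \(r\to0\) is too weak to control the estimate in that direction. For isotropic features with \(p>n\), the leading cost comes entirely from \(f\). That is the hard-edge mechanism of \citet{ZL}.
\end{remark}

\subsection{Spiked covariance: interpolation can be robust}

The following model is the bi-level ensemble of \citet{MNS}. It has \(\lceil n^{a_1}\rceil\) eigenvalues equal to one, followed by \(p_0=\lceil n^{a_2}\rceil\) equal eigenvalues with sum \(n^{a_0}\). Take \(\lambda=0\), \(0\le a_1<1<a_2\) and \(a_0<1\). Then \(r\sim n^{a_0}\), \(b\to0\), and Assumption~\ref{ass:A} holds with \(\theta=\frac12\).

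\begin{corollary}[Three regimes of benign overfitting]\label{cor:spiked}
Let \(a_*=\min\{a_1,a_2-1\}\). Then
\[
I_n=\begin{cases}
(\frac12+o(1))\,n\log n,&a_0<0,\\[2pt]
\Theta(n^{1+a_0}\log n),&0<a_0<a_*,\\[2pt]
(\frac{a_0}2+o(1))\,n^{a_2}\log n,&a_0>a_* .
\end{cases}
\]
\end{corollary}

\begin{proof}
The first case follows from Theorem~\ref{thm:criterion}. Let \(a_0>0\). Since \(b\) and \(v_n\) tend to zero, Theorem~\ref{thm:main} reduces the claim to estimating \(\Lambda(x)\) for fixed \(x>0\). For \(s\le r\),
\[
f(s)=(1+o(1))\frac{p_0}2\Big(\log\frac rs-1+\frac sr\Big).
\]
The single pair \((1,1/x)\) costs \((a_0/2+o(1))p_0\log n\). If \(a_1>a_0\), we may instead use \(\lceil xr\rceil\) pairs \((1,r)\), at cost \(O(n^{1+a_0}\log n)\).

Conversely, consider a feasible profile of cost at most \(p_0\log n\). Only \(O(\log n)\) of its indices have \(s_j\le r/2\). If these have total ratio at least \(x/2\), one of them has \(s_j=O(\log n)\), and the cost is at least \((a_0/2-o(1))p_0\log n\).

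Otherwise the indices with \(s_j>r/2\) have total ratio at least \(x/2\). Among them, the weak features contribute \(O(n/p_0)=o(1)\). The spikes with ratio below \(6/(\theta n)\) also contribute \(o(1)\). The remaining spikes each have ratio at most \(2/r\). This case therefore requires \(a_1\ge a_0\), and by \eqref{eq:unit} it costs at least a constant times \(n^{1+a_0}\log n\).
\end{proof}

\section{Ridge regression: from speed \(n\log n\) to speed \(n^2\)}\label{sec:ridge}

\begin{corollary}[Ridge crossover]\label{cor:ridge}
Let \(p/n\to\gamma\in(0,\infty)\setminus\{1\}\), and let \(\sigma_1,\dots,\sigma_p\) lie in a fixed compact subinterval of \((0,\infty)\). If \(\gamma<1\), assume \(\lambda>0\).
\begin{enumerate}
\item[(a)] If \(\lambda\to0\), then \(I_n=(|1-\gamma|/2+o(1))\,n\log n\).
\item[(b)] If \(1\le\lambda=o(n)\), then \(I_n=\Theta\big(n\lambda\log(n/\lambda)\big)\).
\end{enumerate}
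\end{corollary}

The isotropic ridgeless case of (a) is due to \citet{ZL}. Part (b) connects their two speeds.

\begin{proof}
Assumption~\ref{ass:A} holds because \(\tau\ge c\) if \(\gamma>1\), and \(p\le(1-c)n\) if \(\gamma<1\). For \(\gamma>1\),
\[
h(u)=O(n)\quad(u\le\sigma_1),\qquad
f(s)=\frac{p-n}2\log\frac n{s-\lambda}+O(n)\quad(\lambda<s\le r).
\]
For \(\gamma<1\), finite cost forces \(s=r=\lambda\), and
\[
h(u)=\frac{n-p}2\log_+\frac{nu}\lambda+O(n)\quad(u\le\sigma_1).
\]

(a) In both cases, \(\Lambda_1(x)=\frac12|p-n|\log(nx)+O(n)\) for \(c/\log^2n\le x\le C\). Apply \eqref{eq:sandwich}.

(b) Any constant level is reached by \(O(\lambda)\) pairs \((\sigma_j,2\lambda\wedge r)\). Each costs \(O(n\log(n/\lambda))\), so Theorem~\ref{thm:main} bounds \(I_n\) from above.

For the reverse bound, apply Theorem~\ref{thm:median} with \(\eps=\frac12\) and \(k=\lfloor c'n\rfloor\). For small \(c'\), the indices with ratio below \(6/(\theta n)\) supply at most half of the required total ratio \(\delta/C\). Every index of finite cost has ratio at most \(\sigma_1/\lambda\). Hence \eqref{eq:unit} gives \(\Lambda_k(\delta/C)\ge cn\lambda\log(n/\lambda)\). Since \(\lambda\log(n/\lambda)=o(n)\), the term \(e^{-ckn}\) does not affect this bound.
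\end{proof}

\section{Proofs of auxiliary estimates}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:costs}]
For \(\lambda<s<r\), the supremum in \eqref{eq:hf} is attained at \(a=a(s)\). Hence \(f'(s)=-a(s)/2\), which gives the integral formula. The function \(a(s)\) decreases, and
\[
d(s)=a\lambda+\sum_{i>n}\frac{a\sigma_i}{1+a\sigma_i}
\]
increases with \(a\). So \(d\) is nonincreasing. The equation for \(a\) gives \(s\ge r/(1+a\sigma_{n+1})\), that is, \(d(s)\ge(r-s)/\sigma_{n+1}\).

Under Assumption~\ref{ass:A}, \(\sigma_{n+1}\le\tau/\theta\). Hence \(d(s)\ge\theta n/2\) for \(s\le r/2\), which gives the bound on \(f\). At least \(\theta n\) indices \(i\le n\) satisfy \(\sigma_i\vee\tau\le\tau/\theta\), which gives the lower bound on \(h\). The upper bound on \(h\) is immediate. Adding the lower bounds gives \eqref{eq:floor}. Finally, \eqref{eq:unit} follows because \(t^{-1}\log t\) decreases for \(t\ge3\).
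\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frames}]
Let \(\mathcal S\) be the set of matrices \(E=[e_1,\dots,e_\ell]\) with \(\|E\|\le\frac12\) and \(e_j^\top Q_je_j\le1\) for all \(j\). Give the columns independent centered Gaussian laws with covariances \((400n(I+Q_j))^{-1}\). Applying (P4) to the columns \(e_j\) and to the columns \(Q_j^{1/2}e_j\) shows that \(\mathcal S\) has probability at least \(\frac12\). Therefore
\[
\operatorname{Vol}(\mathcal S)\ge\frac12\Big(\frac{2\pi}{400n}\Big)^{N\ell/2}\prod_j\det(I+Q_j)^{-1/2}.
\]
The translate \([v_1,\dots,v_\ell]+\mathcal S\) lies inside the event in the lemma. On this translate \(\|W\|_F^2\le9\ell/4\), so the density of \(W\) is at least \((n/2\pi)^{N\ell/2}e^{-9\ell n/8}\). Multiplying the two bounds proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
Split \(Q=Q_1+Q_2\) spectrally, with the eigenvalues \(q_i\) above a large constant \(M_0\) placed in \(Q_1\). By (P1), for small \(c\),
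\[
\EE e^{-\xi^\top Q_1\xi/2}\le\prod_{q_i>M_0}(C/q_i)^{1/2}\le\det(I+cQ_1)^{-1/2}.
\]
By (P2), for small \(c_1\),
\[
\EE e^{-\xi^\top Q_2\xi/2}\le\EE e^{-c_1\xi^\top Q_2\xi}\le e^{-c_1\Tr Q_2/2}.
\]
For random variables \(X_1,X_2\) in \([0,1]\), H\"older's inequality gives \(\EE X_1X_2\le(\EE X_1)^{1-\eps}(\EE X_2)^\eps\). If \(c\le\eps c_1\), then \(e^{-\eps c_1\Tr Q_2/2}\le\det(I+cQ_2)^{-1/2}\). The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
By (P2), \(\EE e^{cNL}\le e^{CN}\) for small \(c\). Since \(L^{1/\eps}\le Ce^{cL}\), we get \(\EE L^{N/\eps}\le C^N\). H\"older's inequality gives
\[
\PP(\mathcal E)\le\big(\EE[\mathbf 1_{\mathcal E}L^{-N}]\big)^{1-\eps}\big(\EE L^{N(1-\eps)/\eps}\big)^\eps,
\]
and the last factor is at most \(C^N\).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Anderson(1955)]{And} T.~W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6, 1955.
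\bibitem[Asgari et~al.(2025)]{AMS} K. Asgari, A. Montanari and B. Saeed. Local minima of the empirical risk in high dimension: General theorems and convex examples. arXiv:2502.01953, 2025.
\bibitem[Bartlett et~al.(2020)]{BLLT} P.~L. Bartlett, P.~M. Long, G. Lugosi and A. Tsigler. Benign overfitting in linear regression. \emph{Proc. Natl. Acad. Sci.} 117, 2020.
\bibitem[Bartolucci et~al.(2026)]{BCCV} S. Bartolucci, F. Caccioli, F. Caravelli and P. Vivo. Large deviations for linear regressions. arXiv:2609.03111, 2026.
\bibitem[Bhatia(1997)]{Bha} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem[Cheng and Montanari(2024)]{CM} C. Cheng and A. Montanari. Dimension free ridge regression. \emph{Ann. Statist.} 52, 2024.
\bibitem[El~Hanchi et~al.(2024)]{EME} A. El~Hanchi, C.~J. Maddison and M.~A. Erdogdu. Minimax linear regression under the quantile risk. arXiv:2406.12145, 2024.
\bibitem[Han and Xu(2026)]{HX} Q. Han and X. Xu. The distribution of ridgeless least squares interpolators. \emph{J. Mach. Learn. Res.} 27, 2026.
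\bibitem[Hastie et~al.(2022)]{HMRT} T. Hastie, A. Montanari, S. Rosset and R.~J. Tibshirani. Surprises in high-dimensional ridgeless least squares interpolation. \emph{Ann. Statist.} 50, 2022.
\bibitem[Kobak et~al.(2020)]{KLS} D. Kobak, J. Lomond and B. Sanchez. The optimal ridge penalty for real-world high-dimensional data can be zero or negative due to the implicit ridge regularization. \emph{J. Mach. Learn. Res.} 21, 2020.
\bibitem[Ledoux(1999)]{Led} M. Ledoux. Concentration of measure and logarithmic Sobolev inequalities. \emph{S\'eminaire de Probabilit\'es} 33, 1999.
\bibitem[Mourtada(2022)]{Mou} J. Mourtada. Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. \emph{Ann. Statist.} 50, 2022.
\bibitem[Muthukumar et~al.(2021)]{MNS} V. Muthukumar, A. Narang, V. Subramanian, M. Belkin, D. Hsu and A. Sahai. Classification vs regression in overparameterized regimes: Does the loss function matter? \emph{J. Mach. Learn. Res.} 22, 2021.
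\bibitem[Nguyen(2018)]{Ngu} H.~H. Nguyen. Random matrices: Overcrowding estimates for the spectrum. \emph{J. Funct. Anal.} 275, 2018.
\bibitem[Oliveira(2016)]{Oli} R.~I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166, 2016.
\bibitem[Rudelson and Vershynin(2009)]{RV09} M. Rudelson and R. Vershynin. Smallest singular value of a random rectangular matrix. \emph{Comm. Pure Appl. Math.} 62, 2009.
\bibitem[Rudelson and Vershynin(2013)]{RV13} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem[Rudelson and Vershynin(2015)]{RV15} M. Rudelson and R. Vershynin. Small ball probabilities for linear images of high-dimensional distributions. \emph{Int. Math. Res. Not.} 2015(19), 2015.
\bibitem[Tsigler and Bartlett(2023)]{TB} A. Tsigler and P.~L. Bartlett. Benign overfitting in ridge regression. \emph{J. Mach. Learn. Res.} 24, 2023.
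\bibitem[Zhu and Lu(2026)]{ZL} Y. Zhu and Y. Lu. High-dimensional interpolators can be fragile: Heavy tails and high-dimensional large deviations. arXiv:2607.09547, 2026.
\end{thebibliography}

\end{document}
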